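\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\om}{\widetilde{\omega}}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\g}{\mathfrak{g}}
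\newcommand{\m}{\mathfrak{m}}
\newcommand{\U}{\mathcal{U}}

\title{Word maps with generic constants and the quotient map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a version of Borel's dominance theorem for words with constants. Let $G$ be a simple algebraic group, not of type $A_2$, over an algebraically closed field of characteristic zero. If a word is not conjugate to a word in the constants alone, then for generic constants its values meet almost every conjugacy class of $G$. Outside type $A_2$, this establishes the dichotomy proposed by Gordeev, Kunyavski\u\i\ and Plotkin. For words with one constant we prove the dichotomy for all semisimple groups in all characteristics. We also show that, in characteristic zero and for generic constants, the image of any word involving a variable has codimension at most the rank of $G$. This bound is sharp.
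\end{abstract}

\maketitle

\section*{Introduction}

Let $\omega=\omega(x_1,\dots,x_n,y_1,\dots,y_r)$ be an element of a free group, and let $G$ be a connected semisimple algebraic group. Replacing the letters $y_k$ by fixed elements $\Sigma=(\sigma_1,\dots,\sigma_r)\in G^r$, we obtain a {\it word map with constants}
$$
\om_\Sigma\colon G^n\to G,\qquad (g_1,\dots,g_n)\mapsto\omega(g_1,\dots,g_n,\sigma_1,\dots,\sigma_r).
$$
This paper is about the size of its image when $\Sigma$ is generic.

Without constants the answer is given by Borel \cite{Bo2}: the map is dominant unless $\omega=1$. With constants this fails, and the word $xyx^{-1}$ is already a counterexample. Gordeev, Kunyavski\u\i\ and Plotkin \cite[Section~5.5]{GKP2} suggested that what survives is dominance up to conjugacy. Let $\pi\colon G\to T/W$ be the quotient map. They proposed the following dichotomy for every word $\omega$:
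$$
\begin{array}{l}
\text{either $\pi\circ\om_\Sigma$ is constant for every $\Sigma\in G^r$,}\\
\text{or $\pi\circ\om_\Sigma$ is dominant for all $\Sigma$ in a dense open subset of $G^r$.}
\end{array}
\eqno(\clubsuit)
$$
They observed that it holds in rank one, and pointed out that it was unknown even for $r=1$. The later work of Gnutov and Gordeev \cite{GG}, \cite{Gn} describes when $\pi\circ\om_\Sigma$ is constant. It is the gap between ``non-constant'' and ``dominant'' that concerns us here.

Our main result, Theorem \ref{main}, says that $(\clubsuit)$ holds for every word and every semisimple group without factors of type $A_2$, in characteristic zero and in every odd characteristic not dividing the length of the word. The first alternative occurs only for the obvious reason, namely when $\omega$ is conjugate to a word in $y_1,\dots,y_r$. If $r=1$, or if $-1\in W$, no restriction on the characteristic is needed, and for $r=1$ type $A_2$ is allowed. We do not settle type $A_2$ with two or more constants; see Question \ref{q:A2}.

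The heart of the matter is the group $\SL_m$, treated in Section \ref{sec:SL}. Borel's induction from $\SL_{m-1}$ to $\SL_m$ needs a value of the word without eigenvalue $1$, and, following Deligne and Sullivan \cite{DS}, he finds it in a division algebra. In our setting the constants have to stay in $\SL_{m-1}$ during this step. They then have a fixed vector, so the division algebra is not available. We keep the induction and replace this ingredient by two new arguments. For $\SL_4$ we work on $K^2\otimes K^2$, sending the variables to infinity in one factor and staying near the identity in the other. In the limit, the letters $x_i$ and $x_i^{-1}$ contribute to a certain derivative with the same sign, so their contributions cannot cancel. For $\SL_5$ we use the fact that an extension and its dual, if they have the same composition factors, lie on the same invariant hypersurfaces of the representation variety. All larger $m$ follow from these two cases.

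In Section \ref{sec:dim} we turn to the dimension of the image itself. For arbitrary constants, lower bounds were recently obtained by Alekseev and Schneider \cite{AS}; for $\SL_m$ their optimal bound is $2(m-1)$. For generic constants in characteristic zero, we prove the optimal bound $\dim G-\rank G$, which is $m(m-1)$ for $\SL_m$. We also give a simple condition on the word which forces dominance for most types of $G$.

\bigskip

{\it Notation and terminology}

\medskip

$K$ is an algebraically closed field of characteristic $p\ge0$. All groups and varieties are defined over $K$, and the topology is the Zariski topology.

For a connected semisimple group $G$, we write $T$ for a maximal torus, $W$ for the Weyl group, and $\pi\colon G\to T/W$ for the quotient map \cite{SS}. For $G=\SL_m$ we identify $T/W$ with the affine space of monic polynomials of degree $m$ with constant term $(-1)^m$, and $\pi$ with the characteristic polynomial. We embed $\SL_{m-1}$ in $\SL_m$ as the upper left block.

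$F$ is the free group on the {\it variables} $x_1,\dots,x_n$ and the {\it constants} $y_1,\dots,y_r$, and $F_Y=\langle y_1,\dots,y_r\rangle$. We identify $\Hom(F,G)$ with $G^{n+r}$. A {\it variable letter} is one of the $2n$ elements $x_i^{\pm1}$.

Results quoted from the literature are labelled by letters.

\section{Generalities on word maps with constants}\label{sec:gen}

\subsection{Known results.}
We begin with Borel's theorem \cite{Bo2}.

\begin{known}\label{thA}
If $G$ is connected and semisimple, then the word map of every non-trivial word without constants is dominant.
\end{known}

The closest results for words with constants are \cite[Corollary~5.3]{GKP2} and \cite[Theorem~1.6]{GKP1}.

\begin{known}\label{thB}
Let $G$ be a simple algebraic group and $1\ne\omega\in F$.
\begin{itemize}
\item[(i)] If $\omega(x_1,\dots,x_n,1,\dots,1)\ne1$, then $\om_\Sigma$ is dominant for generic $\Sigma$.
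\item[(ii)] If $r=1$ and the exponent sum of $y_1$ in $\omega$ is zero, then $\pi\circ\om_\Sigma$ is dominant for generic $\Sigma$.
\end{itemize}
\end{known}

\subsection{Reduced forms.}
Every $\omega\in F\setminus F_Y$ has a {\it reduced form}
\begin{equation}\label{eq:red}
\omega=c_0z_1c_1z_2c_2\cdots z_Lc_L,\qquad L\ge1.
\end{equation}
Here the $z_j$ are variable letters, $c_j\in F_Y$, and $c_j\ne1$ whenever $1\le j<L$ and $z_{j+1}=z_j^{-1}$. The elements $c_j$ standing between mutually inverse letters are called {\it critical}.

If $\omega$ is not conjugate to an element of $F_Y$, then it is conjugate to a {\it cyclically reduced} word
\begin{equation}\label{eq:cyc}
z_1c_1z_2c_2\cdots z_Lc_L,\qquad L\ge 1,
\end{equation}
in which the same condition also holds for $j=L$, with $z_{L+1}=z_1$. In this case $c_L$ is also called critical if $z_1=z_L^{-1}$. We call the number $L$ in \eqref{eq:cyc} the {\it length} of $\omega$. Conjugating $\omega$ does not change $\pi\circ\om_\Sigma$.

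\subsection{Specializing the constants.}

\begin{definition}
We say that $\omega$ is {\it spectrally dominant} on $G$ if $\pi\circ\om_\Sigma$ is dominant for at least one $\Sigma\in G^r$.
\end{definition}

The next lemma, an analogue of \cite[Theorem~5.2]{GKP2}, allows us to work with special constants.

\begin{lemma}\label{lem:open}
The set of $\Sigma\in G^r$ for which $\pi\circ\om_\Sigma$ is dominant is open.
\end{lemma}

\begin{proof}
Consider the morphism $G^n\times G^r\to T/W\times G^r$ given by $(g,\Sigma)\mapsto(\pi(\om_\Sigma(g)),\Sigma)$. Its fibres are the fibres of the maps $\pi\circ\om_\Sigma$. The points at which the fibre has local dimension at most $n\dim G-\rank G$ form an open set $O$. The map $\pi\circ\om_\Sigma$ is dominant if and only if $G^n\times\{\Sigma\}$ meets $O$. The projection to $G^r$ is an open map, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:sub}
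Let $\varphi\colon H_1\times\dots\times H_s\to G$ be a homomorphism of connected semisimple groups of the same rank, with finite kernel. If $\omega$ is spectrally dominant on every $H_i$, then it is spectrally dominant on $G$.
\end{lemma}

\begin{proof}
Choosing variables and constants independently in the factors, we see that $\omega$ is spectrally dominant on the product $H$. Since $\varphi$ maps a maximal torus of $H$ onto a maximal torus of $G$, the map $\pi\circ\varphi$ is the quotient map of $H$ followed by a surjective morphism.
\end{proof}

\subsection{Cocycles.}
Let $\rho\colon F\to\GL(M)$ be a representation and $u=(u_1,\dots,u_n)\in M^n$. There is a unique map $\delta_u\colon F\to M$ such that
$$
\delta_u(ab)=\delta_u(a)+\rho(a)\delta_u(b),\qquad \delta_u(x_i)=u_i,\qquad \delta_u(y_k)=0 .
$$
Define a linear map
$$
D_\rho\colon M^n\to M,\qquad D_\rho(u)=\delta_u(\omega)=\sum_{i}\rho(\partial\omega/\partial x_i)\,u_i,
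$$
where $\partial\omega/\partial x_i\in\mathbb Z[F]$ are the Fox derivatives \cite{Fo}.

Suppose that $\rho\in\Hom(F,G)$ and that $u_i$ lies in the Lie algebra $\g$ of $G$. Let $\varepsilon^2=0$. If we replace $\rho(x_i)$ by $(1+\varepsilon u_i)\rho(x_i)$ and keep the constants, then $\rho(\omega)$ is replaced by $(1+\varepsilon D_{\Ad\rho}(u))\rho(\omega)$. Thus $D_{\Ad\rho}$ is the differential of $\om_\Sigma$ for $\Sigma=(\rho(y_k))_k$.

\subsection{The group $\SL_2$.}\label{ss:SL2}
We need a precise form of the leading term argument used for identities with constants in \cite{GM}, \cite{To}.

For each variable letter $z$ choose a line $\ell_z\subset K^2$. Let $e_1,e_2$ be the standard basis. Pick $g_i,h_i\in\SL_2$ with $g_ie_1\in\ell_{x_i}$ and $h_i^{-1}e_2\in\ell_{x_i^{-1}}$, and put
\begin{equation}\label{eq:curve}
x_i(t)=g_i\,d(t)\,h_i,\qquad d(t)=\diag(t,t^{-1}).
\end{equation}
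Then each variable letter $z$ is evaluated as $tN_z+O(t^{-1})$ as $t\to\infty$, where
$$
N_{x_i}=g_iE_{11}h_i,\qquad N_{x_i^{-1}}=h_i^{-1}E_{22}g_i^{-1}
$$
and $E_{11},E_{22}$ are matrix units. The matrix $N_z$ has rank one, image $\ell_z$ and kernel $\ell_{z^{-1}}$.

Fix $\Sigma\in\SL_2^r$, and denote the value of $c_j$ at $\Sigma$ again by $c_j$. We have $N_{z_j}c_jN_{z_{j+1}}\ne0$ if and only if
\begin{equation}\label{eq:pp}
c_j\ell_{z_{j+1}}\ne\ell_{z_j^{-1}} .
\end{equation}
If $z_{j+1}\ne z_j^{-1}$, the two lines in \eqref{eq:pp} are chosen independently. If $z_{j+1}=z_j^{-1}$ and $c_j$ is not central, then $c_j$ moves a general line. Hence, if all critical constants are non-central, all the conditions \eqref{eq:pp} hold on a dense open set of choices of the lines.

\begin{lemma}\label{lem:SL2}
Let $\omega$ be the cyclically reduced word \eqref{eq:cyc}. Let $\U\subset\SL_2^r$ be the open set on which all its critical constants are non-central. Then $\U\neq\emptyset$, and for every $\Sigma\in\U$ there is a curve \eqref{eq:curve} such that
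$$
\tr\om_\Sigma(x(t))=\alpha t^L+\text{lower terms},\qquad \alpha=\tr(N_{z_1}c_1\cdots N_{z_L}c_L)\ne0 .
$$
In particular, $\omega$ is spectrally dominant on $\SL_2$.
\end{lemma}

\begin{proof}
The matrices $N_z$ have rank one, so $\alpha\ne0$ as soon as \eqref{eq:pp} holds for $j=1,\dots,L$. This proves the formula. A cyclically reduced word without constants has no critical constants, so the formula shows that its trace is non-constant. Applying this to the non-trivial words $c_j$, with the $y_k$ regarded as variables, we obtain $\U\ne\emptyset$.
\end{proof}

The same argument shows that the critical constants of a reduced form \eqref{eq:red} are non-central for generic $\Sigma$.

\section{The dichotomy}\label{sec:main}

\subsection{Statement.}
If $\omega$ is conjugate to an element of $F_Y$, then $\pi\circ\om_\Sigma$ is constant for every $\Sigma$. So $(\clubsuit)$ is a statement about the remaining words.

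\begin{theorem}\label{main}
Let $G$ be a connected semisimple group. Let $\omega\in F$ be a word which is not conjugate to an element of $F_Y$, and let $L$ be its length. Assume that one of the following holds:
\begin{itemize}
\item[(a)] $G$ has no simple factor of type $A_2$, and $p=0$ or $p\nmid 2L$;
\item[(b)] $-1\in W$;
\item[(c)] $r=1$.
\end{itemize}
Then there is a dense open subset $U\subset G^r$ such that $\pi\circ\om_\Sigma\colon G^n\to T/W$ is dominant for every $\Sigma\in U$.
\end{theorem}

Part (c) confirms the expectation expressed in \cite[Remark~1.10]{GKP1}.

\begin{cor}\label{cor:main}
Keep the assumptions of Theorem \ref{main}.
\begin{itemize}
\item[(i)] If $\Sigma\in U$ and $x_0$ is a new variable, then the word $x_0\omega x_0^{-1}$ with the constants $\Sigma$ induces a dominant map $G^{n+1}\to G$.
\item[(ii)] If $1\ne w\in F_Y$, then the map
$$
\Hom(F,G)\to T/W\times T/W,\qquad \rho\mapsto\bigl(\pi(\rho(w)),\pi(\rho(\omega))\bigr),
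$$
is dominant.
\end{itemize}
\end{cor}

\begin{proof}
The image of $\pi\circ\om_\Sigma$ contains a dense open subset of $T/W$, and a general fibre of $\pi$ is a single conjugacy class. This gives (i). By Theorem \ref{thA}, the values of $\pi\circ w$ on $U$ are dense in $T/W$. The closure of the image in (ii) contains the whole fibre over each of these values.
\end{proof}

Statement (ii) bears on the question of Breuillard, Green, Guralnick and Tao about the dominance of double word maps \cite[Problem~2]{BGGT}.

\subsection{Reduction to special linear groups.}
By Lemma \ref{lem:open} it is enough to prove spectral dominance. We may assume that $\omega$ has the form \eqref{eq:cyc}, and we do so until the end of Section \ref{sec:SL}.

By Lemma \ref{lem:sub} we may assume that $G$ is simple. If $G$ has rank $l$ and is not of type $A_l$, its root system contains a closed subsystem of rank $l$ of the following type:
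$$
\begin{array}{ll}
A_3\times A_1^{\,l-3}&\text{for $D_l$ with $l$ odd},\\
A_5\times A_1&\text{for $E_6$},\\
A_1^{\,l}&\text{in all other cases}.
\end{array}
$$
For the last line see, for example, \cite[Section~2]{GKP1}. The first comes from $D_3\times D_2^{(l-3)/2}\subset D_l$, and the second from the extended Dynkin diagram of $E_6$. In each case we obtain a homomorphism from a product of special linear groups to $G$ as in Lemma \ref{lem:sub}.

If $-1\in W$, then $G$ is of type $A_1$ or belongs to the last line. So part (b) follows from Lemma \ref{lem:SL2}. Parts (a) and (c) are reduced to the next two statements.

\begin{theorem}\label{th:SL}
If $p=0$ or $p\nmid 2L$, then $\omega$ is spectrally dominant on $\SL_m$ for every $m\ge4$.
\end{theorem}

\begin{prop}\label{pr:one}
If $r=1$, then $\omega$ is spectrally dominant on $\SL_m$ for every $m\ge2$.
\end{prop}

\section{Word maps with constants on $\SL_m$}\label{sec:SL}

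For $\Sigma\in\SL_m^r$ denote by $Y_\Sigma\subset T/W=\mathbb A^{m-1}$ the closure of the image of $\pi\circ\om_\Sigma$. This set is irreducible. So if it contains a hyperplane and a point outside that hyperplane, it is the whole space.

In Sections \ref{ss:4}--\ref{ss:end} we assume that $p=0$ or $p\nmid2L$.

\subsection{The group $\SL_4$.}\label{ss:4}
For $A=(A_i)$ and $B=(B_i)$ in $\SL_2^n$, and $\Sigma\in\SL_2^r$, let $\omega_\Sigma[A,B]$ be the matrix obtained from \eqref{eq:cyc} by the substitution
$$
x_i\mapsto A_i,\qquad x_i^{-1}\mapsto B_i^{-1},\qquad y_k^{\pm1}\mapsto\sigma_k^{\pm1}.
$$
Thus a variable and its inverse receive unrelated values, and $\omega_\Sigma[A,A]=\om_\Sigma(A)$.

\begin{lemma}\label{lem:key}
The regular function
$$
\Theta(A,B,\Sigma)=\tr\omega_\Sigma[A,B]-\tr\omega_\Sigma[B,A]
$$
on $\SL_2^{2n+r}$ is not identically zero.
\end{lemma}

\begin{proof}
Let $C\in\SL_2^n$, $Z\in\slt$ and $\varepsilon^2=0$. Put
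$$
A_i=C_i(1+\varepsilon Z),\qquad B_i=C_i(1-\varepsilon Z).
$$
Then $B_i^{-1}=(1+\varepsilon Z)C_i^{-1}$. So $\omega_\Sigma[A,B]$ is obtained from the product $\om_\Sigma(C)$ by inserting the {\it same} factor $1+\varepsilon Z$ next to each of the $L$ variable letters. To obtain $\omega_\Sigma[B,A]$ we change the sign of $\varepsilon$. Therefore
$$
\Theta(A,B,\Sigma)=2\varepsilon\tr(ZS),\qquad S=\sum_{j=1}^L\omega_j(C,\Sigma),
$$
where $\omega_j\in F$ is the cyclic permutation of $\omega$ which starts at the $j$-th place of insertion. If $\Theta$ were identically zero, then $S$ would be a scalar matrix at every point $(C,\Sigma)$ of $\SL_2^{n+r}$. We show that this is impossible.

Let $\m$ be the maximal ideal of the local ring of $\SL_2^{n+r}$ at $(1,\dots,1)$. Regard the elements of $F$ as matrices over this ring. They are all congruent to $1$ modulo $\m$. By Lemma \ref{lem:SL2} the matrix $\omega$ is not the identity. So there is a largest $d\ge1$ such that $\omega\equiv1\pmod{\m^d}$. Each $\omega_j$ is the conjugate of $\omega$ by an element of $F$, whence $\omega_j\equiv\omega\pmod{\m^{d+1}}$. Thus
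$$
S\equiv L\,\omega\pmod{\m^{d+1}} .
$$
Suppose that $S$ is scalar. Since $L$ is invertible in $K$, we have $\omega\equiv(1+s)\cdot1\pmod{\m^{d+1}}$ for some $s\in\m^d$. Taking determinants, we get $2s\in\m^{d+1}$. Hence $\omega\equiv1\pmod{\m^{d+1}}$, contrary to the choice of $d$.
\end{proof}

\begin{prop}\label{pr:4}
The word $\omega$ is spectrally dominant on $\SL_4$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:key}, and since $\U$ is dense, there are $\Sigma'\in\U$ and $A,B\in\SL_2^n$ with $\Theta(A,B,\Sigma')\ne0$. Take any $\Sigma''\in\U$. Write $K^4=K^2\otimes K^2$ and use the constants
$$
\Sigma=(\sigma_1'\otimes\sigma_1'',\dots,\sigma_r'\otimes\sigma_r'').
$$
The characteristic polynomial of $g\in\SL_4$ is $\lambda^4-a\lambda^3+b\lambda^2-a'\lambda+1$, where $a=\tr g$ and $a'=\tr g^{-1}$.

First give the variables values of the form $x_i'\otimes x_i''$. Then $\omega$ takes the value $\om_{\Sigma'}(x')\otimes\om_{\Sigma''}(x'')$. If $\tau'$ and $\tau''$ are the traces of the two factors, then
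$$
a=a'=\tau'\tau'',\qquad b=\tau'^2+\tau''^2-2 .
$$
By Lemma \ref{lem:SL2} the pairs $(\tau',\tau'')$ are dense in $K^2$. Hence $Y_\Sigma$ contains the hyperplane $a=a'$.

It remains to find a value of $\om_\Sigma$ with $a\ne a'$. Choose $g_i,h_i$ and $\alpha\neq0$ as in Lemma \ref{lem:SL2} for the constants $\Sigma''$, and put
$$
X_i(t)=(1\otimes g_i)\,\bigl(tA_i\otimes E_{11}+t^{-1}B_i\otimes E_{22}\bigr)\,(1\otimes h_i)\in\SL_4 .
$$
Then
$$
X_i(t)=t\,A_i\otimes N_{x_i}+O(t^{-1}),\qquad X_i(t)^{-1}=t\,B_i^{-1}\otimes N_{x_i^{-1}}+O(t^{-1}).
$$
It follows that the coefficient of $t^L$ in $\tr\om_\Sigma(X(t))$ is $\alpha\tr\omega_{\Sigma'}[A,B]$.

Now evaluate $\omega^{-1}$ in the same way. A letter $x_i$ of $\omega$ contributes $B_i^{-1}$ to the first tensor factor, and a letter $x_i^{-1}$ contributes $A_i$. So the coefficient of $t^L$ in $\tr\om_\Sigma(X(t))^{-1}$ is $\alpha^*\tr\omega_{\Sigma'}[B,A]^{-1}$, where $\alpha^*$ is the coefficient of $t^L$ in $\tr\om_{\Sigma''}(x(t))^{-1}$. An element of $\SL_2$ has the same trace as its inverse. Hence $\alpha^*=\alpha$, and the coefficient of $t^L$ in $a-a'$ equals $\alpha\,\Theta(A,B,\Sigma')\ne0$.
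\end{proof}

\subsection{Values without eigenvalue $1$.}\label{ss:fix}
Consider the following statement about $\omega$:
$$
\begin{array}{l}
\text{there is $\rho\in\Hom(F,\SL_m)$ such that}\\
\text{$\rho(F_Y)\subset\SL_{m-1}$ and $\det(\rho(\omega)-1)\ne0$.}
\end{array}
\eqno(\mathrm N_m)
$$
We shall prove it for all $m\ge4$. The case $m=4$ uses the action on four-space by left and right multiplication, an idea familiar from the construction of free rotation groups without fixed points on the three-sphere (cf.\ \cite{De}, \cite{DS}).

\begin{lemma}\label{lem:N4}
The statement $(\mathrm N_4)$ holds, and $(\mathrm N_m)$ implies $(\mathrm N_{m+2})$.
\end{lemma}

\begin{proof}
Take $\Sigma\in\U$, and choose $x',x''\in\SL_2^n$ so that $\om_\Sigma(x')$ and $\om_\Sigma(x'')$ have different traces. Let $F$ act on the space of $2\times2$ matrices by
$$
x_i\colon M\mapsto x_i'M(x_i'')^{-1},\qquad y_k\colon M\mapsto\sigma_kM\sigma_k^{-1}.
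$$
These maps have determinant one. The constants preserve the decomposition $\slt\oplus K\cdot1$ and act trivially on the second summand. The word $\omega$ acts by $M\mapsto\om_\Sigma(x')M\om_\Sigma(x'')^{-1}$. This map has no eigenvalue $1$, because $\om_\Sigma(x')$ and $\om_\Sigma(x'')$ have no common eigenvalue.

For the second assertion, add as a direct summand a representation into $\SL_2$ in which $\omega$ has trace different from $2$.
\end{proof}

The case $m=5$ needs more work.

\begin{definition}
A representation $\rho\colon F\to\SL(M)$ is {\it transversal} if $\rho(\omega)-1$ has corank at most one and
$$
M=\Imm(\rho(\omega)-1)+\Imm D_\rho .
$$
\end{definition}

This is an open condition on $\rho$. We denote the dual representation by $\rho^*$.

\begin{lemma}\label{lem:border}
Let $\rho\in\Hom(F,\SL_m)$. Suppose that $\det(\rho(\omega)-1)=0$ and that both $\rho$ and $\rho^*$ are transversal. Then $(\mathrm N_{m+1})$ holds.
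\end{lemma}

\begin{proof}
Let $\rho$ act on columns, and let $\rho^*$ act on rows by $\rho^*(w)\phi=\phi\rho(w)^{-1}$. The matrix $R=\rho(\omega)-1$ has corank one. So its adjugate is $\adj R=e\,e^*$, where $e$ is a non-zero column with $Re=0$, and $e^*$ is a non-zero row with $e^*R=0$. The image of $R$ is the annihilator of $e^*$, and the image of $\rho^*(\omega)-1$ is the annihilator of $e$. By transversality there are columns $u_1,\dots,u_n$ and rows $\phi_1,\dots,\phi_n$ such that
$$
a=D_\rho(u),\qquad b=D_{\rho^*}(\phi)\qquad\text{satisfy}\qquad e^*a\ne0,\qquad be\ne0 .
$$

For $s\in K$ define $\rho_s\in\Hom(F,\SL_{m+1})$ by
$$
\rho_s(x_i)=\begin{pmatrix}1&su_i\\0&1\end{pmatrix}\begin{pmatrix}1&0\\s\phi_i&1\end{pmatrix}\begin{pmatrix}\rho(x_i)&0\\0&1\end{pmatrix},\qquad
\rho_s(y_k)=\begin{pmatrix}\rho(y_k)&0\\0&1\end{pmatrix}.
$$
For every $w\in F$ we have
$$
\rho_s(w)\equiv\begin{pmatrix}\rho(w)&s\,\delta_u(w)\\ s\,\delta_\phi(w)\rho(w)&1\end{pmatrix}\pmod{s^2}.
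$$
Indeed, this holds for the generators, and the right-hand side is multiplicative modulo $s^2$ by the cocycle identities. In $\rho_s(\omega)-1$, both the determinant of the upper left block and the lower right entry are divisible by $s^2$. Expanding along the last row and column, and using $\rho(\omega)e=e$, we get
$$
\det(\rho_s(\omega)-1)\equiv-s^2\,b\,\rho(\omega)\,(\adj R)\,a=-s^2(be)(e^*a)\pmod{s^3}.
$$
So this determinant is non-zero for almost all $s$.
\end{proof}

\begin{lemma}\label{lem:ad}
There is a self-dual transversal representation $\rho_0\colon F\to\SL_3$ such that $\rho_0(\omega)-1$ has corank exactly one.
\end{lemma}

\begin{proof}
Take $\Sigma\in\U$ and the curve of Lemma \ref{lem:SL2}. The derivative of $\tr\om_\Sigma(x(t))$ has leading coefficient $L\alpha\ne0$. So we can choose $t$ at which this derivative is non-zero and the trace is not $\pm2$. Let $\tau\in\Hom(F,\SL_2)$ be the corresponding point, and put $\rho_0=\Ad\tau$. This representation is self-dual by means of the trace form on $\slt$.

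The eigenvalues of $\rho_0(\omega)$ are $\mu^2,1,\mu^{-2}$ with $\mu^2\ne1$. So $\rho_0(\omega)-1$ has corank one. The linear form $Z\mapsto\tr(Z\tau(\omega))$ on $\slt$ vanishes on the image of $\rho_0(\omega)-1$. Its value at $D_{\rho_0}(u)$ is the derivative of $\tr\om_\Sigma$ in the direction $u$, which is non-zero for some $u$. Hence $\rho_0$ is transversal.
\end{proof}

\begin{prop}\label{pr:N5}
The statement $(\mathrm N_5)$ holds.
\end{prop}

\begin{proof}
Take $\rho_0$ from Lemma \ref{lem:ad}, and choose $u$ with $D_{\rho_0}(u)\notin\Imm(\rho_0(\omega)-1)$. Define $\rho_1,\rho_2\in\Hom(F,\SL_4)$ by
$$
\rho_2(w)=\begin{pmatrix}\rho_0(w)&\delta_u(w)\\0&1\end{pmatrix},\qquad \rho_1=\rho_2^* .
$$
By the choice of $u$, the matrix $\rho_2(\omega)-1$ has rank three. The same is then true of $\rho_1(\omega)-1$.

We claim that $\rho_1$ is transversal. It has $\rho_0^*\cong\rho_0$ as a quotient. The cokernel of $\rho_1(\omega)-1$ maps onto the cokernel of $\rho_0(\omega)-1$. Both are one-dimensional, so this map is an isomorphism. The maps $D_\rho$ commute with passage to a quotient, and every $n$-tuple of vectors of the quotient lifts. So the claim follows from the transversality of $\rho_0$.

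Thus $\rho_1$ is transversal, and the dual of $\rho_2$ is transversal. We now find a representation with both properties. The function
$$
f(\rho)=\det(\rho(\omega)-1)
$$
on $\Hom(F,\SL_4)=\SL_4^{n+r}$ is non-zero by Lemma \ref{lem:N4}, and it vanishes at $\rho_1$. The coordinate ring of $\SL_4^{n+r}$ is factorial, and its units are the non-zero constants. Let $f_1$ be an irreducible factor of $f$ which vanishes at $\rho_1$.

The connected group $\SL_4$, acting by conjugation, preserves each component of the hypersurface $f=0$. So it multiplies $f_1$ by a character, and therefore $f_1$ is invariant. The closures of the orbits of $\rho_1$ and of $\rho_2$ both contain $\rho_0\oplus1$. Consequently
$$
f_1(\rho_2)=f_1(\rho_0\oplus1)=f_1(\rho_1)=0 .
$$
On the irreducible hypersurface $f_1=0$, the conditions ``$\rho$ is transversal'' and ``$\rho^*$ is transversal'' therefore define non-empty open subsets. A point of their intersection satisfies the assumptions of Lemma \ref{lem:border} with $m=4$.
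\end{proof}

\subsection{The induction.}\label{ss:end}
The following step is the one used in \cite{Bo2}, with the constants added.

\begin{lemma}\label{lem:step}
Let $m\ge3$. If $\omega$ is spectrally dominant on $\SL_{m-1}$ and $(\mathrm N_m)$ holds, then $\omega$ is spectrally dominant on $\SL_m$.
\end{lemma}

\begin{proof}
Let $H\subset\mathbb A^{m-1}$ be the hyperplane of polynomials which vanish at $1$. Let $\Sigma$ run over $\SL_{m-1}^r$. Giving the variables values in $\SL_{m-1}$ and using Lemma \ref{lem:open}, we see that $Y_\Sigma\supset H$ for all $\Sigma$ in a non-empty open set. By $(\mathrm N_m)$, we have $Y_\Sigma\not\subset H$ for all $\Sigma$ in another non-empty open set. These two sets meet, and on their intersection $Y_\Sigma=\mathbb A^{m-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:SL}]
By Lemma \ref{lem:N4} and Proposition \ref{pr:N5}, the statement $(\mathrm N_m)$ holds for all $m\ge4$. Start from Proposition \ref{pr:4} and apply Lemma \ref{lem:step} for $m=5,6,\dots$.
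\end{proof}

\subsection{Words with one constant.}
Here $p$ is arbitrary. The case of exponent sum zero is Theorem \ref{thB}(ii); we include its short proof.

\begin{proof}[Proof of Proposition \ref{pr:one}]
Let $T_m\subset\SL_m$ be the diagonal torus. We show by induction on $m$ that $Y_\sigma=\mathbb A^{m-1}$ for some $\sigma\in T_m$. By Lemma \ref{lem:open}, this then holds on a dense open subset of $T_m$. For $m=2$ the critical constants are non-trivial powers of $y_1$. They are non-central for generic $\sigma\in T_2$, so Lemma \ref{lem:SL2} applies.

Let $m\ge3$, and let $k$ be the exponent sum of $y_1$ in $\omega$. Take a generic element $\sigma=\diag(s_1,\dots,s_m)$ of $T_m$, and fix $i\in\{1,2\}$. After deleting $s_i$, the remaining block has the form $s\sigma'$, where $s\in K^*$ and $\sigma'\in T_{m-1}$ lies in the open set given by the induction hypothesis. Give the variables values $x$ in the copy of $\SL_{m-1}$ which acts on this block. Then $\omega$ takes the value $s^k\om_{\sigma'}(x)$ on the block, and $s_i^k$ on the $i$-th coordinate. Hence $Y_\sigma$ contains the hyperplane of polynomials which vanish at $s_i^k$.

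If $k\ne0$, then $s_1^k\ne s_2^k$. As $m\ge3$, we have found two different hyperplanes in $Y_\sigma$, and we are done.

If $k=0$, we have found the hyperplane of polynomials which vanish at $1$. By Theorem \ref{thA}, the condition $\det(\om_\sigma(x)-1)\ne0$ defines a non-empty open subset of $\SL_m^{n+1}$. This subset is invariant under conjugation, and diagonalizable elements are dense in $\SL_m$. So it contains pairs $(x,\sigma)$ with $\sigma\in T_m$, and hence such pairs exist for generic $\sigma\in T_m$. Thus $Y_\sigma$ is not contained in the hyperplane.
\end{proof}

The proof of Theorem \ref{main} is complete.

\begin{remark}
For $\SL_3$, Lemmas \ref{lem:SL2} and \ref{lem:step}, neither of which uses the assumption on $p$, reduce $(\clubsuit)$ to $(\mathrm N_3)$. The argument of Section \ref{ss:4} needs two non-commutative tensor factors, and there is no room for them in dimension three. A positive answer to the next question would remove the restriction on the type in Theorem \ref{main}(a).
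\end{remark}

\begin{question}\label{q:A2}
Does $(\mathrm N_3)$ hold for every word $\omega$ which is not conjugate to an element of $F_Y$?
\end{question}

\section{Dimension of the image}\label{sec:dim}

In this section $p=0$, and $\omega\in F\setminus F_Y$ is written in the reduced form \eqref{eq:red}. By \cite[Theorem~5.2]{GKP2}, the dimension of $\Imm\om_\Sigma$ takes its largest value on a dense open subset of $G^r$. We estimate this value.

\begin{theorem}\label{th:dim}
Let $G$ be a connected semisimple group over an algebraically closed field of characteristic zero, and let $\omega\in F\setminus F_Y$. For all $\Sigma$ in a dense open subset of $G^r$ the following hold:
\begin{itemize}
\item[(i)] $\dim\overline{\Imm\om_\Sigma}\ge\dim G-\rank G$;
\item[(ii)] if $z_L\ne z_1^{-1}$, and $G$ has no simple factor of type $E_6$ or of type $A_l$ with $l\ne1,3$, then $\om_\Sigma$ is dominant.
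\end{itemize}
\end{theorem}

\begin{example}
The word $xyx^{-1}$ attains the bound in (i) for every $G$. Part (ii) applies to words such as $xy_1x^{-2}y_2x$, which become trivial when the constants are deleted and so are not covered by Theorem \ref{thB}(i).
\end{example}

For a connected group $H$ and a finite-dimensional $H$-module $M$, let $\kappa(H,M)$ be the least codimension of $\Imm D_\rho$ in $M$, as $\rho$ runs over $\Hom(F,H)$. The minimum is attained on a dense open set. Since $p=0$, the codimension of the image of $\om_\Sigma$ for generic $\Sigma$ is $\kappa(G,\g)$. We use three properties of $\kappa$:
\begin{itemize}
\item[(1)] it is additive in direct sums of modules, because dense open sets intersect;
\item[(2)] it does not decrease when a module is restricted along a homomorphism $H'\to H$;
\item[(3)] $\kappa(H_1\times H_2,M_1\otimes M_2)\le\kappa(H_1,M_1)\dim M_2$, as one sees by taking the trivial homomorphism $F\to H_2$.
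\end{itemize}

\begin{lemma}\label{lem:kappa}
Let $V=K^2$. Then $\kappa(\SL_2,V)=0$ and $\kappa(\SL_2,\slt)\le1$. If $z_L\ne z_1^{-1}$, then $\kappa(\SL_2,\slt)=0$.
\end{lemma}

\begin{proof}
Fix $\Sigma$ at which the critical constants are non-central. In the notation of Section \ref{ss:SL2}, let the lines $\ell_z$ run over the dense open set on which \eqref{eq:pp} holds for $1\le j<L$.

For the adjoint module we look at points at infinity, as in \cite{AS}. Let $\mathcal Z$ be the closure of $\Imm\om_\Sigma$ in the projective completion of the space of $2\times2$ matrices. The coefficient of $t^L$ in $\om_\Sigma(x(t))$ is
$$
c_0N_{z_1}c_1\cdots N_{z_L}c_L .
$$
This is a matrix of rank one with image $c_0\ell_{z_1}$ and kernel $c_L^{-1}\ell_{z_L^{-1}}$, and it defines a point of $\mathcal Z$ at infinity. As the lines vary, these points sweep out a set of dimension at least one, and of dimension two if $z_L\ne z_1^{-1}$. They lie in a proper closed subset of the irreducible variety $\mathcal Z$. So $\dim\mathcal Z\ge2$, and $\dim\mathcal Z=3$ if $z_L\ne z_1^{-1}$.

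For the module $V$, define $\rho$ by $\rho(x_i)=x_i(t^2)$ and $\rho(y_k)=\sigma_k$, and put $u_i=g_id(t)(e_1+e_2)$. Then
$$
\delta_u(x_i^{-1})=-\rho(x_i)^{-1}u_i=-h_i^{-1}d(t)^{-1}(e_1+e_2).
$$
So for each variable letter $z$ we have $\delta_u(z)=tv_z+O(t^{-1})$, where $0\ne v_z\in\ell_z$. In the sum
$$
D_\rho(u)=\sum_{j=1}^L\rho(c_0z_1\cdots z_{j-1}c_{j-1})\,\delta_u(z_j)
$$
the $j$-th term has degree at most $2j-1$ in $t$. Hence the coefficient of $t^{2L-1}$ is $c_0N_{z_1}c_1\cdots N_{z_{L-1}}c_{L-1}v_{z_L}$, which is non-zero by \eqref{eq:pp}. So for some $i$ the matrix $\rho(\partial\omega/\partial x_i)$ is not identically zero on $\Hom(F,\SL_2)$.

Now we use a division algebra, as in \cite{Bo2} and \cite{DS}. Let $Q$ be a quaternion division algebra with centre an extension $K'$ of $K$. The group $\SL_1(Q)$ is dense in $\SL_2$ over the algebraic closure of $K'$, by \cite[18.3]{Bo1}. So there is $\rho\colon F\to\SL_1(Q)$ for which the element $\rho(\partial\omega/\partial x_i)$ of $Q$ is non-zero, and hence invertible. Therefore the function $\det\rho(\partial\omega/\partial x_i)$ on $\Hom(F,\SL_2)$ is not identically zero. Where it does not vanish, $D_\rho$ is surjective.
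\end{proof}

\begin{proof}[Proof of Theorem \ref{th:dim}]
(i) We prove that $\kappa(G,\g)\le\rank G$ for every connected reductive group $G$, by induction on the rank. This is clear for a torus.

Otherwise, let $\beta$ be a long root of a simple factor of $G$. Let $Z$ be the connected centralizer of the image of the corresponding homomorphism $\SL_2\to G$, and let $\mathfrak z$ be its Lie algebra. The group $Z$ is reductive of rank $\rank G-1$, and its roots are the roots of $G$ orthogonal to $\beta$. Every root $\gamma\ne\pm\beta$ satisfies $\langle\gamma,\beta^\vee\rangle\in\{0,\pm1\}$. So, as a module over $\SL_2\times Z$,
$$
\g=\slt\oplus(V\otimes M)\oplus\mathfrak z
$$
for some $Z$-module $M$. By properties (1)--(3) and the equality $\kappa(\SL_2,V)=0$,
\begin{equation}\label{eq:kappa}
\kappa(G,\g)\le\kappa(\SL_2,\slt)+\kappa(Z,\mathfrak z).
\end{equation}
The first term is at most $1$ by Lemma \ref{lem:kappa}, and the second is at most $\rank G-1$ by induction.

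(ii) Now $\kappa(\SL_2,\slt)=0$. We may assume that $G$ is simple, and we prove that $\kappa(G,\g)=0$ by induction on the rank. Type $A_1$ is done. For type $A_3$, restrict to $\SL_2\times\SL_2$ acting on $K^2\otimes K^2$. Then
$$
\mathfrak{sl}_4=(\slt\otimes1)\oplus(1\otimes\slt)\oplus(\slt\otimes\slt),
$$
and $\kappa$ vanishes on each summand by (3). In the remaining cases $Z$ is semisimple, of the following type:
$$
\begin{array}{c|ccccccc}
G&B_l\ (l\ge3)&C_l\ (l\ge2)&D_l\ (l\ge4)&G_2&F_4&E_7&E_8\\ \hline
Z&A_1\times B_{l-2}&C_{l-1}&A_1\times D_{l-2}&A_1&C_3&D_6&E_7
\end{array}
$$
Here $B_1=C_1=A_1$, $B_2=C_2$, $D_2=A_1\times A_1$ and $D_3=A_3$. So $Z$ again satisfies the assumption of (ii), and \eqref{eq:kappa} completes the induction.
\end{proof}

\begin{question}
Does Theorem \ref{th:dim}(ii) hold for all connected semisimple groups?
\end{question}

\end{document}
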